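\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The shifted threshold without the pattern theorem]{The shifted critical threshold of the loop $O(n)$ model without the pattern theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the loop $O(n)$ model with edge weight $\lambda$ on $\mathbb{Z}^d$, $d\geq 2$, or on the hexagonal lattice. Let $\mu$ be the connective constant, and let $\lambda_c(n)$ be the threshold for uniformly bounded exponential moments of the loop length. Using Kesten's pattern theorem, Taggi proved that $\lambda_c(n)>1/\mu$ for all $n>0$, and that $\lambda_c(n)\geq 1/\mu+c_0n+O(n^2)$ as $n\to0$, with $c_0>0$. We give a short, self-contained proof of both bounds which involves no patterns. It rests on the observation that, in a graph without short cycles, a short self-avoiding walk is determined by its end-points. The same proof applies to every vertex-transitive graph of subexponential growth with $\mu>1$.
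\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be an infinite, connected, vertex-transitive graph of finite degree, and let $G=(V_G,E_G)$ be a finite subgraph. A \emph{loop configuration} is a spanning subgraph $\kappa$ of $G$ all of whose degrees are $0$ or $2$. We write $\Omega_G$ for the set of loop configurations, $o_G(\kappa)$ for the number of edges of $\kappa$, and $L_G(\kappa)$ for the number of its cycles, or \emph{loops}. For $\lambda,n>0$, the loop $O(n)$ model on $G$ is the probability measure
\[
\PP_{G,\lambda,n}(\kappa):=\frac{\lambda^{o_G(\kappa)}\,n^{L_G(\kappa)}}{Z_{\lambda,n}(G)},\qquad \kappa\in\Omega_G,
\]
where $Z_{\lambda,n}(G)$ is the sum of the numerators. Its expectation is denoted by $\mathbb{E}_{G,\lambda,n}$.

The model originates in the study of $O(n)$ spin systems \cite{Domany}; see \cite{PeledSpinka} for a survey. As $n\to 0$, a given loop ceases to feel the others and becomes a self-avoiding polygon, whose critical edge weight is the inverse of the connective constant $\mu$. Nienhuis \cite{Nienhuis} predicted that on the hexagonal lattice $\mathbb{H}$ the critical edge weight is $1/\sqrt{2+\sqrt{2-n}}$ for $n\in[0,2]$, which is strictly increasing in $n$.

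Several parts of the phase diagram on $\mathbb{H}$ are known. The predicted value at $n=0$ was confirmed in \cite{DCS}. Macroscopic loops occur at the predicted point for $n\in[1,2]$ \cite{DGPS}, and in a region above it \cite{GHZ}. In suitable domains, loop lengths have exponential tails when $n$ is large \cite{DPSS}, and when $n>1$ and $\lambda<1/\sqrt3+\varepsilon(n)$ \cite{GM}. Betz and Taggi \cite{BetzTaggi} showed that repulsion between loops strictly shifts the threshold of lattice permutations, in which loops of length two are allowed; see \cite{FQQT} for a related result on loop soups. For the loop $O(n)$ model with arbitrary $n>0$, the shift was established by Taggi \cite{Taggi}. The purpose of this note is to give a simpler proof of that result.

To state it, let $\cP_x=\cP_x(\kappa)$ be the component of the vertex $x$ in $\kappa$, and let $|\cP_x|$ be its number of edges. A \emph{domain} is an induced subgraph of $\cG$. Put
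\begin{align*}
\mathcal{L}(\delta,\lambda,n)&:=\sup_{G\text{ finite domain}}\ \sup_{x\in V_G}\ \mathbb{E}_{G,\lambda,n}\big(e^{\delta|\cP_x|}\big),\\
\lambda_c(n)&:=\sup\big\{\lambda>0:\ \mathcal{L}(\delta,\lambda,n)<\infty\text{ for some }\delta>0\big\}.
\end{align*}

\begin{theorem}[Taggi \cite{Taggi}]\label{theo:main}
Suppose that $\cG=\mathbb{Z}^d$ with $d\geq2$, or that $\cG=\mathbb{H}$, and let $\mu$ be its connective constant. There is $c_0=c_0(\cG)>0$ such that
\begin{align}
\lambda_c(n)&>1/\mu &&\text{for every } n\in(0,\infty),\label{eq:strict}\\
\lambda_c(n)&\geq 1/\mu+c_0\,n+O(n^2) &&\text{as } n\to0.\label{eq:linear}
\end{align}
\end{theorem}

The proof in \cite{Taggi} has a counting step and a probabilistic step. First, by Kesten's pattern theorem \cite{Kesten}, all but an exponentially small fraction of long polygons run along three sides of many unit squares. Second, such a polygon is unlikely to be a loop, because after erasing it one can insert small loops on these squares in many ways. Most of the difficulty lies in the pattern theorem; see \cite[Chapter 7]{MadrasSlade} for Kesten's proof and \cite{Grimmett} for Hammersley's approach through bridges.

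We keep the second step, which goes back to \cite[Proposition 3.1]{BetzTaggi}, but we allow the inserted loops to have any shape of bounded length, and to use vacant vertices outside the erased polygon. It is then enough to count polygons inside the vacant set of one fixed configuration, and this is elementary. Away from the short cycles of the vacant set, an $m$-step self-avoiding walk is determined by its end-points. There are therefore only polynomially many choices for it, instead of roughly $\mu^m$. This replaces both the pattern theorem and the results on the enumeration of polygons used in \cite{Taggi}. The only fact that we quote is the existence of $\mu$.

The argument uses nothing about the lattice beyond vertex-transitivity, subexponential volume growth and $\mu>1$, so Theorem \ref{theo:main} holds for every $\cG$ with these properties. Nor does it require $G$ to be a domain. We make no attempt to optimize $c_0$, and we do not address the question, raised in \cite{Taggi}, of whether $\lambda_c$ is strictly increasing.

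Section \ref{sect:counting} contains the counting step. Section \ref{sect:proof} contains the probabilistic step and the deduction of Theorem \ref{theo:main}.

\section{Polygons which meet few short cycles}\label{sect:counting}

A \emph{self-avoiding walk} is a nearest-neighbour walk with no repeated vertex. A \emph{polygon} is a subgraph of $\cG$ which is a cycle, and its \emph{length} is its number of edges. For a subgraph $H\subset\cG$, let $SAP_x(N,H)$ be the set of polygons of length $N$ which are contained in $H$ and pass through $x$. Two subgraphs \emph{meet} if they share a vertex.

The number of $m$-step self-avoiding walks from a given vertex of $\cG$ is submultiplicative in $m$, so its $m$-th root converges. The limit is the connective constant $\mu$ \cite[Section 1.2]{MadrasSlade}. Let $s_m$ be the number of self-avoiding walks with \emph{at most} $m$ steps from a given vertex, and let $b_m$ be the number of vertices within graph distance $m$ of it. Then
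\begin{equation}\label{eq:growth}
\lim_{m\to\infty}s_m^{1/m}=\mu>1,\qquad \lim_{m\to\infty}b_m^{1/m}=1 .
\end{equation}
Indeed, draw $\mathbb{H}$ as a brick wall inside $\mathbb{Z}^2$. Walks which alternate an upward step with a step to the left or to the right are self-avoiding, so $\mu(\mathbb{Z}^d)\geq\mu(\mathbb{H})\geq\sqrt2$. Also $b_m\leq(2m+1)^d$, where $d=2$ for $\mathbb{H}$.

By \eqref{eq:growth}, $(2b_m\sqrt{s_m})^{1/m}$ tends to $\sqrt\mu<\mu$. We may thus fix an integer $m\geq 2$, depending only on $\cG$, such that
\begin{equation}\label{eq:constants}
\rho:=\big(2\,b_m\sqrt{s_m}\big)^{1/m}\in(1,\mu),\qquad\text{and we set}\qquad a:=\frac1{8m^2}.
\end{equation}

\begin{definition}
A polygon is \emph{short} if its length is at most $2m$. For every finite subgraph $H\subset\cG$, fix a family $\cF(H)$ of vertex-disjoint short polygons of $H$ which is maximal under inclusion (it may be empty). For a polygon $\cP$, let $J(\cP,H)$ be the number of members of $\cF(H)$ which meet $\cP$.
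\end{definition}

\begin{lemma}\label{lemma:counting}
For every finite subgraph $H\subset\cG$, every vertex $x$ and every $N>m$,
\[
\big|\{\cP\in SAP_x(N,H):\ J(\cP,H)\leq aN\}\big|\leq\rho^{N+m}.
\]
\end{lemma}

\begin{proof}
Call a self-avoiding walk in $H$ with at most $m$ steps \emph{rigid} if it meets no member of $\cF(H)$. A rigid walk is determined by its first and last vertices. Otherwise, the union of two such walks would contain a short polygon of $H$ meeting no member of $\cF(H)$, against maximality. Hence at most $b_m$ rigid walks start at any given vertex.

Let $\cP$ belong to the set being counted. Traverse it from $x$ in either direction, and cut it into $k=\lceil N/m\rceil$ consecutive arcs of $m$ steps, the last one possibly shorter. The arcs are self-avoiding, since $N>m$. At most $2m\cdot aN$ vertices of $\cP$ lie on members of $\cF(H)$, and each vertex lies on at most two arcs. So the number of non-rigid arcs is at most $4maN=N/(2m)\leq k/2$.

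To specify $\cP$, first say which of the $k$ arcs are rigid, in at most $2^k$ ways. Then choose the arcs in order, with at most $b_m$ possibilities for a rigid arc and at most $s_m$ for any other. The total is at most $2^k\,b_m^k\,s_m^{k/2}=\rho^{mk}\leq\rho^{N+m}$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sect:proof}

Fix a finite subgraph $G\subset\cG$, $n>0$ and $\lambda\in(0,1]$, and write $\PP=\PP_{G,\lambda,n}$. The \emph{vacant graph} $H_\kappa$ of a configuration $\kappa\in\Omega_G$ is the subgraph of $G$ induced by the vertices of degree zero in $\kappa$. The following lemma is our version of the multi-valued map argument of \cite[Lemma 5]{Taggi}.

\begin{lemma}\label{lemma:insertion}
For every polygon $\cP\subset G$ and every $t\geq0$,
\[
\PP\big(\cP\subset H_\kappa,\ J(\cP,H_\kappa)>t\big)\leq(1+n\lambda^{2m})^{-t}.
\]
\end{lemma}

\begin{proof}
Call this event $A$. Given $\kappa\in A$, let $S$ be any set of members of $\cF(H_\kappa)$ which meet $\cP$. These polygons are vacant and vertex-disjoint, so adding their edges to $\kappa$ gives a configuration $\kappa^S\in\Omega_G$. They are short and $\lambda\leq1$, so $\PP(\kappa^S)\geq(n\lambda^{2m})^{|S|}\,\PP(\kappa)$.

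No loop of $\kappa$ meets $\cP$. Therefore $S$ is exactly the set of loops of $\kappa^S$ which meet $\cP$, and erasing them recovers $\kappa$. The map $(\kappa,S)\mapsto\kappa^S$ is thus injective, and
\[
1\geq\sum_{\kappa\in A}\sum_S\PP(\kappa^S)\geq\sum_{\kappa\in A}\PP(\kappa)\,(1+n\lambda^{2m})^{J(\cP,H_\kappa)}\geq\PP(A)\,(1+n\lambda^{2m})^{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $x\in V_G$ and $N>m$. For $\cP\in SAP_x(N,G)$, erasing the edges of $\cP$ is a bijection from $\{\kappa:\cP_x(\kappa)=\cP\}$ onto $\{\kappa:\cP\subset H_\kappa\}$, and it divides the weight of each configuration by $n\lambda^N$. Hence
\[
\PP(|\cP_x|=N)=n\lambda^N\sum_{\cP\in SAP_x(N,G)}\PP(\cP\subset H_\kappa).
\]
We split each event on the right according to whether $J(\cP,H_\kappa)\leq aN$ or not. Applying Lemma \ref{lemma:counting} to $H_\kappa$ for each $\kappa$, and taking the expectation, gives
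\[
\sum_{\cP\in SAP_x(N,G)}\PP\big(\cP\subset H_\kappa,\ J(\cP,H_\kappa)\leq aN\big)\leq\rho^{N+m}.
\]
For the remaining part we apply Lemma \ref{lemma:insertion} to each $\cP$. There are at most $s_N$ terms, since a polygon through $x$ is determined by its first $N-1$ steps from $x$. Altogether,
\begin{equation}\label{eq:tail}
\PP(|\cP_x|=N)\leq n\lambda^N\Big(\rho^{N+m}+s_N\,(1+n\lambda^{2m})^{-aN}\Big).
\end{equation}
The right-hand side depends on neither $G$ nor $x$. As $s_N^{1/N}\to\mu$, it decays exponentially in $N$ provided that
\begin{equation}\label{eq:conditions}
\lambda\rho<1\qquad\text{and}\qquad\lambda\mu<(1+n\lambda^{2m})^{a}.
\end{equation}
The first condition implies our standing assumption $\lambda\leq1$. Thus, whenever \eqref{eq:conditions} holds, $\mathcal{L}(\delta,\lambda,n)<\infty$ for some $\delta>0$.

Now define
\[
\lambda_1(n):=\min\Big\{\frac1\rho,\ \frac{(1+n\mu^{-2m})^{a}}{\mu}\Big\}.
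\]
Since $\rho<\mu$, we have $\lambda_1(n)>1/\mu$ for every $n>0$. Every $\lambda\in(0,\lambda_1(n))$ satisfies \eqref{eq:conditions}: the second condition is immediate if $\lambda\leq1/\mu$, and otherwise follows from $\lambda^{2m}>\mu^{-2m}$. So $\lambda_c(n)\geq\lambda_1(n)>1/\mu$, which is \eqref{eq:strict}. For small $n$ the minimum is attained by its second entry, whence
\[
\lambda_c(n)\geq\frac{(1+n\mu^{-2m})^{a}}{\mu}=\frac1\mu+\frac{a}{\mu^{2m+1}}\,n+O(n^2).
\]
This is \eqref{eq:linear}, with $c_0=a\,\mu^{-2m-1}$.
\end{proof}

\end{document}
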